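\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\RG}{RG}
\DeclareMathOperator{\Hil}{Hil}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{IntThm}{Interval Theorem}
\theoremstyle{definition}
\newtheorem*{Defi*}{Definition}
\newtheorem{Qu}[Thm]{Question}
\numberwithin{equation}{section}

\title[Golod--Shafarevich groups and Hausdorff dimension]{Golod--Shafarevich groups, weighted rank gradient and Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Golod--Shafarevich pro-$p$ group has full Hausdorff spectrum $[0,1]$, both for the Zassenhaus series and for the lower $p$-series. This extends theorems on free pro-$p$ groups and Demushkin groups to all pro-$p$ groups with $d\ge 2$ generators and fewer than $d^2/4$ relations in a minimal presentation. No knowledge of the associated Lie algebra is needed, and the rank gradient may vanish. The same conclusion holds for finite direct products of Golod--Shafarevich groups and for all non-abelian right-angled Artin pro-$p$ groups.

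The proofs use a weighted version of the rank gradient and a convexity inequality for Hilbert series of filtered modules. This inequality also shows that the graded group algebra of a Golod--Shafarevich group has purely exponential growth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the sizes of closed subgroups in finitely generated pro-$p$ groups with few defining relations. The prime $p$ is arbitrary. Generation and presentations are meant in the topological sense, and $\dd(G)$ is the least number of generators of~$G$. The symbols $\le_\mathrm{c}$ and $\le_\mathrm{o}$ mark closed and open subgroups.

Let $G$ be an infinite finitely generated pro-$p$ group. A \emph{filtration series} $\mathcal S\colon G_n$, $n\in\N$, is a descending chain of open normal subgroups with trivial intersection. By work of Barnea and Shalev~\cite{BaSh97}, the Hausdorff dimension of $H\le_\mathrm{c}G$ in the associated metric is
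\[
\hdim_G^{\mathcal S}(H)=\varliminf_{n\to\infty}\frac{\log_p|HG_n:G_n|}{\log_p|G:G_n|}.
\]
The dimension is called \emph{strong} if this lower limit is a limit. The \emph{Hausdorff spectrum} $\hspec^{\mathcal S}(G)\subseteq[0,1]$ consists of the dimensions of all closed subgroups. We work with the \emph{Zassenhaus series} $\mathcal Z$ and the \emph{lower $p$-series} $\mathcal L$, given by $Z_1=P_1=G$ and
\[
\mathcal Z\colon\ Z_n=Z_{\lceil n/p\rceil}^{\,p}\prod_{1\le i<n}[Z_i,Z_{n-i}],
\qquad
\mathcal L\colon\ P_n=P_{n-1}^{\,p}[P_{n-1},G]
\qquad\text{for $n\ge2$.}
\]

Garaialde Oca\~na, Garrido and Klopsch~\cite[Thm.~1.2]{GGK20} showed that groups of positive rank gradient have full spectrum for the Frattini series. For $\mathcal Z$ they obtained the full spectrum in non-abelian free pro-$p$ groups, in non-soluble Demushkin groups and in their direct products \cite[Thms.~1.3 and~1.5, Cor.~1.6]{GGK20}. These proofs depend on explicit descriptions of the associated restricted Lie algebras. The authors ask for an extension to further groups, and they note that one-relator groups are already problematic~\cite[\S4]{GGK20}. For $\mathcal L$, de las Heras, Klopsch and Thillaisundaram~\cite[Thm.~1.1]{HKT25} later dealt with direct products of free pro-$p$ groups and left the case of Demushkin groups open.

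\begin{Defi*}
Let $F$ be the free pro-$p$ group on $x_1,\ldots,x_d$, and let $\deg w$ denote the largest $n$ with $w\in Z_n(F)$, for $1\ne w\in F$. A pro-$p$ group is \emph{Golod--Shafarevich} if it has a presentation $\langle x_1,\ldots,x_d\mid\mathcal R\rangle$, with $\mathcal R$ possibly infinite, such that
\begin{equation}\label{equ:GS}
\Delta=d\tau-1-\sum\nolimits_{w\in\mathcal R}\tau^{\deg w}>0\qquad\text{for some $\tau\in(0,1)$.}
\end{equation}
\end{Defi*}

The following groups are Golod--Shafarevich; see~\cite{Er12} and \cite[\S1.2]{ErJZ13}:
\begin{itemize}
\item pro-$p$ groups $G$ with $\dd(G)\ge2$ and relation rank less than $\dd(G)^2/4$, including non-abelian free groups and non-soluble Demushkin groups;
\item Galois groups of $p$-class field towers, if the $p$-rank of the class group is large compared with the degree of the base field;
\item pro-$p$ completions of suitable finite-index subgroups of hyperbolic $3$-manifold groups, and of certain groups with property~(T);
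\item semidirect products $F\rtimes\Z_p$, where $F$ is free of finite rank at least~$2$ and $\Z_p$ acts trivially on $F/\Phi(F)$.
\end{itemize}
The groups in the last family have rank gradient~$0$, by \cite[Thm.~1.1]{GGK20}. Our main result contains the theorems on $\mathcal Z$ and $\mathcal L$ quoted above.

\begin{Thm}\label{thm:main}
Let $G=G_1\times\ldots\times G_r\times E$, where $r\ge1$, each $G_i$ is a Golod--Shafarevich pro-$p$ group and $E$ is a possibly trivial $p$-adic analytic pro-$p$ group. Then
\[
\hspec^{\mathcal Z}(G)=\hspec^{\mathcal L}(G)=[0,1].
\]
\end{Thm}

The strict bound on the relation rank cannot be relaxed to $\le\dd(G)^2/4$, as $\Z_p\times\Z_p$ shows. For odd $p$, the theorem settles the one-relator case.

\begin{Cor}\label{cor:one-relator}
Let $p>2$. A finitely generated one-relator pro-$p$ group that is not $p$-adic analytic has full Hausdorff spectrum for $\mathcal Z$ and for~$\mathcal L$.
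\end{Cor}

We derive Theorem~\ref{thm:main} from a criterion that does not refer to presentations. It uses the weighted rank and weighted index of Ershov and Jaikin-Zapirain~\cite[\S3]{ErJZ13}. The Zassenhaus series of $G$ induces a series on each closed subgroup $K$ and on the quotients of~$K$. We write $a_n(\cdot)$ for the $\F_p$-dimension of its $n$th factor. For $0<t\le1$ put
\begin{gather*}
\dd_t(K)=\sum\nolimits_{n\ge1}a_n\big(K/\Phi(K)\big)\,t^n,\\
|G:K|_t=\prod\nolimits_{n\ge1}\big(1+t^n+\ldots+t^{(p-1)n}\big)^{a_n(G)-a_n(K)}\in[1,\infty].
\end{gather*}
Further, let $|G|_t=|G:1|_t$ and $\rho(G)=\sup\{t\in(0,1]\mid |G|_t<\infty\}$. Jennings' formula \cite[Ch.~12]{DDMS99} states that
\[
|G|_t=\sum\nolimits_{n\ge0}h_nt^n,\qquad\text{where } h_n=\dim_{\F_p}I^n/I^{n+1}
\]
and $I$ is the augmentation ideal of $\F_p[\![G]\!]$.

\begin{Defi*}
For $0<\tau\le1$, the \emph{$\tau$-weighted rank gradient} of a finitely generated pro-$p$ group $G$ is
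\[
\RG_\tau(G)=\inf_{U\le_\mathrm{o}G}\frac{\dd_\tau(U)-1}{|G:U|_\tau}.
\]
We say that $G$ has \emph{positive weighted rank gradient} if $\RG_\tau(G)>0$ for some~$\tau$. We say that $G$ has \emph{purely exponential growth} if $\rho(G)<1$ and $h_n=O(\rho(G)^{-n})$.
\end{Defi*}

The usual rank gradient is $\RG_1(G)$. The point of the next theorem is that any value of $\tau$ will do.

\begin{Thm}\label{thm:criterion}
Let $G=G_1\times\ldots\times G_r\times E$, where $r\ge1$, each $G_i$ is a finitely generated pro-$p$ group of positive weighted rank gradient and $E$ is a $p$-adic analytic pro-$p$ group.
\begin{enumerate}[\rm(1)]
\item We have $\hspec^{\mathcal Z}(G)=[0,1]$.
\item If each $G_i$ has purely exponential growth, then $\hspec^{\mathcal L}(G)=[0,1]$.
\end{enumerate}
\end{Thm}

The Golod--Shafarevich inequality bounds the numbers $h_n$ from below, and in general it does not determine their growth rate. Nevertheless, condition~\eqref{equ:GS} also bounds them from above in terms of that rate.

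\begin{Thm}\label{thm:growth}
Let $G$ be a Golod--Shafarevich pro-$p$ group, with $\tau$ and $\Delta$ as in~\eqref{equ:GS}, and let $\rho=\rho(G)$. Then $\RG_\tau(G)\ge\Delta$ and $\rho<\tau$. With $C=(\tau-\rho)/(\rho\Delta)$ we have
\[
\frac{1}{1-t/\rho}\le\sum_{n\ge0}h_nt^n\le\frac{C}{1-t/\rho}\qquad\text{for $0<t<\rho$,}
\]
and $\rho^{-n}\le h_n\le(\mathrm eC)^2\rho^{-n}$ for all~$n$. In particular, $G$ has purely exponential growth.
\end{Thm}

The inequality $\RG_\tau(G)\ge\Delta$ is a form of the weighted Schreier formula in~\cite{ErJZ13}; the new part is the upper bound. For free groups $C=1$. Strictness in~\eqref{equ:GS} is again essential: if $F$ is free of rank $d\ge2$, then $F\times F$ has $\Delta=0$ at $\tau=1/d$, while $h_n=(n+1)d^n$.

Theorem~\ref{thm:criterion} also applies to the pro-$p$ completions of finitely generated right-angled Artin groups. These were proposed for study in \cite[\S1]{GGK20}.

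\begin{Thm}\label{thm:RAAG}
Every non-abelian right-angled Artin pro-$p$ group $G$ satisfies $\hspec^{\mathcal Z}(G)=\hspec^{\mathcal L}(G)=[0,1]$.
\end{Thm}

Finally, we determine the dimensions of finitely generated subgroups and of normal subgroups. Both parts of the next result apply to Golod--Shafarevich groups.

\begin{Thm}\label{thm:zero-one}
Let $G$ be a finitely generated pro-$p$ group with $\RG_\tau(G)>0$, and let $K\le_\mathrm{c}G$ be finitely generated.
\begin{enumerate}[\rm(1)]
\item If $|G:K|_\tau<\infty$, then $\hdim_G^{\mathcal Z}(K)=1$. Otherwise $\hdim_G^{\mathcal Z}(K)=0$.
\item If $G$ has purely exponential growth, then $\hdim_G^{\mathcal L}(K)=\hdim_G^{\mathcal Z}(K)$, and $\hdim_G^{\mathcal Z}(N)\in\{0,1\}$ for every $N\trianglelefteq_\mathrm{c}G$.
\end{enumerate}
\end{Thm}

\medskip
\noindent\textit{General Strategy and Organisation.}
As in~\cite{GGK20}, intervals in the spectrum come from a result of Klopsch, Thillaisundaram and Zugadi-Reizabal. We need the following special case.

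\begin{IntThm}[{\cite[Thm.~5.4]{KTZ19}}]
Let $G$ be a countably based infinite pro-$p$ group with a filtration series~$\mathcal S$. If some $H\le_\mathrm{c}G$ has strong Hausdorff dimension~$1$, while all finitely generated closed subgroups of $H$ have Hausdorff dimension~$0$ in~$G$, then $\hspec^{\mathcal S}(G)=[0,1]$.
\end{IntThm}

Our hypothesis concerns the weight $\tau$, whereas Hausdorff dimension is governed by the smaller weight~$\rho(G)$. In Section~\ref{sec:modules} we compare different weights, by writing the normalised Hilbert series of a filtered module as an expected value over random monomials. In Section~\ref{sec:Zassenhaus} we deduce that finitely generated subgroups of infinite $\tau$-weighted index are small. We also construct a subgroup of dimension~$1$ that has infinite $\tau$-weighted index. Section~\ref{sec:lower} transfers both facts to the lower $p$-series. In Section~\ref{sec:GS} we verify the hypotheses of Theorem~\ref{thm:criterion} for Golod--Shafarevich groups and right-angled Artin groups. Section~\ref{sec:spectra} contains the proof of Theorem~\ref{thm:zero-one} and two open questions.

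\section{Weighted dimensions of filtered modules}\label{sec:modules}

\subsection{Weighted indices}
An \emph{$N_p$-series} of a pro-$p$ group $G$ is a filtration series with $G_1=G$, $[G_m,G_n]\le G_{m+n}$ and $G_n^{\,p}\le G_{pn}$. It defines degrees $\deg g=\sup\{n\mid g\in G_n\}$ and a graded restricted Lie algebra $\mathsf R(G)=\bigoplus_nG_n/G_{n+1}$. Closed subgroups and their quotients carry the induced series. The notation $a_n$, $\dd_t$, $|\cdot|_t$ makes sense for every $N_p$-series, and weighted indices are multiplicative in chains of subgroups. A \emph{basis} of $G$ is a family of elements whose leading terms form a basis of $\mathsf R(G)$. Every basis of a closed subgroup extends to one of~$G$.

For $0\le x\le1$, the number $\log(1+x+\ldots+x^{p-1})$ lies between $x/2$ and $px$, and it equals $x+O(x^2)$. In particular,
\begin{equation}\label{equ:finite-index}
|G:K|_t<\infty\quad\Longleftrightarrow\quad\sum\nolimits_n\big(a_n(G)-a_n(K)\big)t^n<\infty .
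\end{equation}

Unless we say otherwise, an ambient finitely generated group $G$ carries its Zassenhaus series. We then write $a_n=a_n(G)$, $\rho=\rho(G)$ and
\[
\ell_n(K)=\log_p|KZ_n:Z_n|=\sum\nolimits_{j<n}a_j(K),\qquad \ell_n=\ell_n(G).
\]
Since $h_{m+n}\le h_mh_n$, we have $a_n\le h_n\le\dd(G)^n$, and thus $\rho>0$. If $G$ is infinite, Fekete's lemma gives
\begin{equation}\label{equ:Fekete}
h_n\ge\rho^{-n},\qquad |G|_t\ge(1-t/\rho)^{-1}\ \text{ for $t<\rho$},\qquad\sum\nolimits_na_n\rho^n=\infty.
\end{equation}

\subsection{A convexity inequality}
Let $Q$ be a finite $p$-group with an $N_p$-series, and put $A=\F_p[Q]$. Let $A_n$ be the span of all products $(g_1-1)\cdots(g_k-1)$ with $\sum_i\deg g_i\ge n$, where $A_n=A$ for $n\le0$. The graded algebra $\bigoplus_nA_n/A_{n+1}$ is the restricted enveloping algebra of $\mathsf R(Q)$: it is a quotient of the latter via $g\mapsto g-1$, and both have dimension~$|Q|$. This goes back to Jennings and Lazard; compare~\cite[Ch.~VIII]{Pa79}.

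Fix a basis $b_1,\ldots,b_r$ of $Q$, in any order, and put $X_j=b_j-1$. For $\alpha\in\N_0^{\,r}$ write
\[
X^\alpha=X_1^{\alpha_1}\cdots X_r^{\alpha_r},\qquad\deg\alpha=\sum\nolimits_j\alpha_j\deg b_j,\qquad|\alpha|=\sum\nolimits_j\alpha_j .
\]
Let $\Omega=\{0,\ldots,p-1\}^r$, and let $\epsilon_j$ be the $j$th unit vector. By the restricted Poincar\'e--Birkhoff--Witt theorem, the monomials $X^\alpha$ with $\alpha\in\Omega$ and $\deg\alpha\ge n$ form a basis of~$A_n$. Moreover, for $\alpha\in\Omega$,
\begin{equation}\label{equ:straighten}
X^\alpha X_j=X^{\alpha+\epsilon_j}+\sum\nolimits_{\gamma\in\Omega}c_\gamma X^\gamma .
\end{equation}
Here the first term is omitted if $\alpha_j=p-1$. Each $\gamma$ with $c_\gamma\ne0$ either has larger degree than $\alpha+\epsilon_j$, or has the same degree and satisfies $|\gamma|\le|\alpha|$.

A \emph{filtered module} is a finite right $A$-module $M=M_0\supseteq M_1\supseteq\ldots$ with $M_mA_n\subseteq M_{m+n}$ for $m,n\ge0$ and $M_n=0$ for large~$n$. Its Hilbert series and its \emph{weighted dimension} are
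\[
\Hil_M(t)=\sum\nolimits_n\dim(M_n/M_{n+1})\,t^n,\qquad\delta_M(t)=\Hil_M(t)/|Q|_t .
\]
Subspaces and quotients carry the induced filtrations, so Hilbert series are additive. If a surjection $M\to M'$ sends each $M_n$ into $M'_n$, then
\begin{equation}\label{equ:surjection}
\Hil_{M'}(t)\le\Hil_M(t)\qquad\text{for $0<t\le1$,}
\end{equation}
because $\Hil_M(t)=(1-t)\sum_n\dim(M/M_{n+1})t^n$ for $t<1$.

\begin{Prop}\label{prop:convex}
Let $M$ be a filtered module, generated by elements $e_i\in M_{n_i}$ for $1\le i\le k$. Let $0<s\le t\le\tau\le1$.
\begin{enumerate}[\rm(1)]
\item $\delta_M(t)\le\sum_it^{n_i}$.
\item $(\tau-s)\,\delta_M(t)\le(\tau-t)\,\delta_M(s)+(t-s)\sum_i\tau^{n_i}$.
\item If $M_n=\sum_ie_iA_{n-n_i}$ for all $n$, then $\delta_M(s)\ge(s/t)^{\max_in_i}\,\delta_M(t)$.
\end{enumerate}
\end{Prop}

\begin{proof}
We begin with a leading-monomial argument of the kind familiar from Gr\"obner bases. Order the pairs $(i,\alpha)\in\{1,\ldots,k\}\times\N_0^{\,r}$ by comparing the tuples
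\[
(-n_i-\deg\alpha,\ |\alpha|,\ \alpha_1,\ldots,\alpha_r,\ i)
\]
lexicographically. Adding $\epsilon_j$ to the second entry of a pair preserves this order. For $u=(i,\alpha)$ with $\alpha\in\Omega$, put $e_u=e_iX^\alpha$. Let $M_{<u}$ be the span of those $e_v$ with $v<u$, and define
\[
\nu(u)=\sup\{n\mid e_u\in M_n+M_{<u}\}\in\N_0\cup\{\infty\}.
\]
We use the convention $t^\infty=0$, also for $t=1$. The subquotient $(\F_pe_u+M_{<u})/M_{<u}$ has Hilbert series $t^{\nu(u)}$, so $\Hil_M(t)=\sum_ut^{\nu(u)}$.

Suppose that $\alpha_j<p-1$, and put $u'=(i,\alpha+\epsilon_j)$. By~\eqref{equ:straighten},
\[
M_{<u}X_j\subseteq M_{<u'}\qquad\text{and}\qquad e_uX_j\in e_{u'}+M_{<u'}.
\]
Hence $\nu(u')\ge\nu(u)+\deg b_j$. Thus $f_i(\alpha)=\nu(i,\alpha)-\deg\alpha$ is non-decreasing in each coordinate of $\alpha\in\Omega$, and $f_i\ge n_i$.

Let $\mathbb E_t$ denote expectation for the probability measure on $\Omega$ that gives $\alpha$ the mass $t^{\deg\alpha}/|Q|_t$. We have shown that
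\[
\delta_M(t)=\sum\nolimits_i\mathbb E_t\big(t^{f_i}\big),
\]
and (1) follows. The coordinates $\alpha_j$ are independent, and the probability that $\alpha_j\ge c$ is non-decreasing in $t$ for every~$c$. Therefore $\mathbb E_t(\psi)\le\mathbb E_s(\psi)$ whenever $\psi\colon\Omega\to\mathbb R$ is non-increasing in each coordinate. We apply this to $\psi=t^{f_i}$ and use the convexity of $x\mapsto x^{f_i(\alpha)}$:
\[
(\tau-s)\,\mathbb E_t\big(t^{f_i}\big)\le(\tau-s)\,\mathbb E_s\big(t^{f_i}\big)\le(\tau-t)\,\mathbb E_s\big(s^{f_i}\big)+(t-s)\tau^{n_i}.
\]
Summation over $i$ gives (2).

Under the hypothesis of (3), we have $M_{n_i+\deg\alpha+1}\subseteq M_{<(i,\alpha)}$. So $f_i$ takes only the values $n_i$ and $\infty$, and $\mathbb E_s(s^{f_i})=(s/t)^{n_i}\mathbb E_s(t^{f_i})\ge(s/t)^{n_i}\mathbb E_t(t^{f_i})$.
\end{proof}

\subsection{Augmentation ideals}
We write $I_Q$ for the augmentation ideal of $\F_p[Q]$. Let $K\le Q$, and choose a basis of $Q$ that starts with a basis of~$K$. Then $I_KA$ is spanned by the monomials that involve a basis element of~$K$. Hence
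\begin{equation}\label{equ:augmentation}
\delta_{I_KA}(t)=1-1/|K|_t .
\end{equation}

Now let $G$ be a finitely generated pro-$p$ group and let $V\trianglelefteq_\mathrm{o}U\le_\mathrm{o}G$. Put $\widetilde U=U/\Phi(V)$ and $\widetilde V=V/\Phi(V)$. Then
\[
M(U,V)=I_{\widetilde U}/I_{\widetilde U}I_{\widetilde V}
\]
is a filtered module for $Q=U/V$, and it maps onto~$I_Q$. Choose a basis of $\widetilde U$ that ends with a basis of the elementary abelian group~$\widetilde V$. Then $I_{\widetilde U}I_{\widetilde V}$ is spanned by the monomials $X^\alpha$ with $|\alpha|\ge2$ that involve a basis element of~$\widetilde V$. The remaining non-constant monomials have total weight $|U:V|_t-1+\dd_t(V)$, so
\begin{equation}\label{equ:MUV}
\delta_{M(U,V)}(t)=1+\frac{\dd_t(V)-1}{|U:V|_t}.
\end{equation}

Lifting a basis of $U/\Phi(U)$ gives generators $y$ of $U$ with $\sum_yt^{\deg y}=\dd_t(U)$. The elements $y-1$ generate $M(U,V)$. So Proposition~\ref{prop:convex}(1) recovers the weighted Schreier inequality $\dd_t(V)-1\le(\dd_t(U)-1)|U:V|_t$ of~\cite{ErJZ13}. Consequently,
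\begin{equation}\label{equ:beta}
\RG_t(G)=\lim_{n\to\infty}\beta_n(t),\qquad\text{where }\beta_n(t)=\frac{\dd_t(Z_n)-1}{|G:Z_n|_t}.
\end{equation}
Since $\dd_t(Z_n)\le\sum_{j\ge n}a_jt^j$, we also see that
\begin{equation}\label{equ:subcritical}
\lim_{n\to\infty}\dd_t(Z_n)=0\quad\text{and}\quad\RG_t(G)=-1/|G|_t\qquad\text{for $t<\rho$.}
\end{equation}

\begin{Lem}\label{lem:strict}
For each $U\le_\mathrm{o}G$ there is $q\in\N$ with the following property. For all $V\trianglelefteq_\mathrm{o}U$, every quotient module $N$ of $M(U,V)$ satisfies
\[
\delta_N(s)\ge(s/t)^q\,\delta_N(t)\qquad\text{for $0<s\le t\le1$.}
\]
For $U=G$ one can take $q=1$.
\end{Lem}

\begin{proof}
In a finitely generated restricted Lie algebra, restricted subalgebras of finite codimension are finitely generated; see \cite[Thm.~2]{Ku72} and~\cite{BKS05}. As $\mathsf R(G)$ is generated in degree~$1$, the algebra $\mathsf R(U)$ is generated by the leading terms of finitely many $y_i\in U$, of degrees $n_i$ say. The classes of the $y_i-1$ in degrees $n_i$ then generate the graded algebra of $\widetilde A=\F_p[\widetilde U]$. By descending induction, $\widetilde A_n=\sum_i(y_i-1)\widetilde A_{n-n_i}$ for all $n\ge1$. This property of $I_{\widetilde U}$ passes to its quotients, and Proposition~\ref{prop:convex}(3) applies with $q=\max_in_i$.
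\end{proof}

\section{Groups with positive weighted rank gradient and the Zassenhaus series}\label{sec:Zassenhaus}

In this section we prove Theorem~\ref{thm:criterion}(1). Throughout, $G$ is a finitely generated pro-$p$ group.

\subsection{Growth of the Zassenhaus series}
We recall a consequence of the axioms for restricted Lie algebras:
\begin{itemize}
\item[$(*)$] if elements $\mathsf u$ span a Lie subalgebra, then the elements $\mathsf u^{[p]^k}$, $k\ge0$, span the restricted subalgebra that it generates.
\end{itemize}
Consider the Lie subalgebra of $\mathsf R(G)$ generated by the component of degree~$1$. For each $j$, choose $\mathcal C_j\subseteq\gamma_j(G)$ representing a basis of its component of degree~$j$. Then $|\mathcal C_j|\le a_j$. By $(*)$, the algebra $\mathsf R(G)$ is spanned by the classes, in degree $jp^k$, of the elements
\begin{equation}\label{equ:spanning}
u^{p^k},\qquad\text{where $j\ge1$, $u\in\mathcal C_j$ and $k\ge0$.}
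\end{equation}

\begin{Lem}\label{lem:normal-gens}
For $n\in\N$ and $0<t\le1$ we have $\dd_t(Z_n)\le\ell_{n+1}\,t^n\,|G:Z_n|_t$.
\end{Lem}

\begin{proof}
For each $u\in\mathcal C_j$ with $j\le n$, take the first power $u^{p^k}$ with $jp^k\ge n$. Let $N\le Z_n$ be the normal closure of these at most $\ell_{n+1}$ elements. The restricted ideal $\mathsf R(N)$ contains the classes of $\mathcal C_n$, hence those of $\mathcal C_j$ for all $j\ge n$. It therefore contains the classes of all elements~\eqref{equ:spanning} with $jp^k\ge n$, and so $N=Z_n$. Conjugation makes $Z_n/\Phi(Z_n)$ a filtered module for $G/Z_n$, with Hilbert series $\dd_t(Z_n)$. Now apply Proposition~\ref{prop:convex}(1).
\end{proof}

\begin{Lem}\label{lem:exp-growth}
Suppose that $\RG_\tau(G)>0$. Then there are $\sigma\in(0,\tau)$ and $c>0$ such that $\ell_{n+1}\ge c\,\sigma^{-n}$ for all $n\in\N$. In particular, $\rho<\tau$. Moreover, if $H\le_\mathrm{c}G$ satisfies $|G:H|_t<\infty$ for all $t<\tau$, then $H$ has strong Hausdorff dimension~$1$ for~$\mathcal Z$.
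\end{Lem}

\begin{proof}
Choose $\sigma<\tau$ such that $c=(\sigma/\tau)(1+\RG_\tau(G))-1$ is positive. Lemma~\ref{lem:strict} and~\eqref{equ:MUV}, applied to $M(G,Z_n)$, give $\beta_n(\sigma)\ge c$. By Lemma~\ref{lem:normal-gens}, $\ell_{n+1}\sigma^n\ge c$, and so $\rho\le\sigma$. For the last claim pick $t\in(\sigma,\tau)$. By~\eqref{equ:finite-index}, $\log_p|G:HZ_n|=O(t^{-n})=o(\ell_n)$.
\end{proof}

\subsection{Finitely generated subgroups}
The next proof starts by passing to an open subgroup of much larger rank than the given subgroup. This step is borrowed from the proofs of Greenberg-type theorems in \cite[Prop.~13]{AbNi12} and \cite[\S2]{GGK20}.

\begin{Prop}\label{prop:small}
Suppose that $\RG_\tau(G)>0$. If $K\le_\mathrm{c}G$ is finitely generated and $|G:K|_\tau=\infty$, then $|K|_\rho<\infty$. Consequently, $\sum_n\ell_n(K)\rho^n<\infty$.
\end{Prop}

\begin{proof}
As $|G:KZ_m|_\tau\to\infty$ for $m\to\infty$, there is an open subgroup $U\ge K$ with $\RG_\tau(G)\,|G:U|_\tau\ge\dd(K)$. Let $q$ be as in Lemma~\ref{lem:strict}. For $n$ with $Z_n\le U$, put $M=M(U,Z_n)$. Let $S\subseteq M$ be the submodule generated by the elements $x-1$, where $x$ runs through a generating set of $K$ of size $\dd(K)$. By~\eqref{equ:MUV} and Proposition~\ref{prop:convex}(1),
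\[
\delta_{M/S}(\tau)\ge1+\RG_\tau(G)\,|G:U|_\tau-\dd(K)\ge1 .
\]
Hence $\delta_{M/S}(t)\ge(t/\tau)^q$ for $t\le\tau$.

Put $\overline K=KZ_n/Z_n$. The module $S$ maps onto $I_{\overline K}\,\F_p[U/Z_n]$. So \eqref{equ:surjection}, \eqref{equ:augmentation} and~\eqref{equ:MUV} yield
\[
(t/\tau)^q\le\delta_M(t)-\delta_S(t)\le\frac{\dd_t(Z_n)-1}{|U:Z_n|_t}+\frac{1}{|\overline K|_t}.
\]
Let $t<\rho$. By~\eqref{equ:subcritical}, the first summand is negative for large~$n$. Letting $n\to\infty$, we obtain $|K|_t\le(\tau/t)^q$. Letting $t\to\rho$, we obtain $|K|_\rho\le(\tau/\rho)^q$. The final claim follows from~\eqref{equ:finite-index}, because $\rho<1$.
\end{proof}

\subsection{The Hausdorff spectrum}

\begin{Prop}\label{prop:large}
Suppose that $\RG_\tau(G)>0$. Then there is $H\le_\mathrm{c}G$ such that $|G:H|_\tau=\infty$, but $|G:H|_t<\infty$ for all $t<\tau$.
\end{Prop}

\begin{proof}
We construct open subgroups $G=U_0>U_1>\ldots$ recursively. Given $U_i$, choose a basis of $U_i/\Phi(U_i)$ and give each of its elements $b$ the weight $\tau^{\deg b}$. The total weight is $\dd_\tau(U_i)>1$. Discard basis elements in order of decreasing degree until the discarded weight first reaches~$1$; it is then less than~$2$. Let $n_i$ be the least degree of a discarded element. Let $U_{i+1}$ be the preimage in $U_i$ of the span of the remaining elements.

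The discarded elements give a basis of $U_i/U_{i+1}$, with the same degrees. Hence
\[
|U_i:U_{i+1}|_\tau\ge2\qquad\text{and}\qquad\log|U_i:U_{i+1}|_t\le2p\,(t/\tau)^{n_i}\quad\text{for $t<\tau$.}
\]
The remaining elements have degree at most $n_i$, so
\[
2^i\RG_\tau(G)\le\dd_\tau(U_i)\le2+\ell_{n_i+1}\le2+(2\dd(G))^{n_i}.
\]
Thus $n_i$ grows at least linearly in~$i$.

Put $H=\bigcap_iU_i$. By compactness, for each $m$ we have $HZ_m=U_iZ_m$ for all large~$i$. Therefore $|G:H|_t=\prod_i|U_i:U_{i+1}|_t$. This product diverges for $t=\tau$ and converges for $t<\tau$.
\end{proof}

The passage to direct products is the same for both series.

\begin{Lem}\label{lem:products}
Let $G=G_1\times\ldots\times G_r\times E$ be as in Theorem~\ref{thm:criterion}, and let $\mathcal S\in\{\mathcal Z,\mathcal L\}$, with terms $S_n(\cdot)$. Suppose that each $G_i$ has a closed subgroup $H_i$ of strong Hausdorff dimension~$1$ for $\mathcal S$ such that
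\[
\sum\nolimits_n\log_p|KS_n(G_i):S_n(G_i)|\;\rho(G_i)^n<\infty
\]
for all finitely generated $K\le_\mathrm{c}H_i$. Then $\hspec^{\mathcal S}(G)=[0,1]$.
\end{Lem}

\begin{proof}
The series $\mathcal S$ of $G$ is the product of the series of the factors, and $S_n\le Z_n$. Since $E$ has finite rank, $\log_p|E:S_n(E)|=O(n)$. By Lemma~\ref{lem:exp-growth}, $\log_p|G:S_n(G)|$ grows exponentially. Hence $H=H_1\times\ldots\times H_r\times1$ has strong Hausdorff dimension~$1$ in~$G$.

A finitely generated $K\le_\mathrm{c}H$ lies in the product of its projections, which are finitely generated. With $\rho_0=\min_i\rho(G_i)$, the hypothesis and~\eqref{equ:Fekete} give
\[
\sum\nolimits_n\log_p|KS_n(G):S_n(G)|\,\rho_0^n<\infty=\sum\nolimits_n\log_p|G:S_n(G)|\,\rho_0^n .
\]
So $\hdim_G^{\mathcal S}(K)=0$, and the Interval Theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(1)]
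Choose $H_i\le_\mathrm{c}G_i$ as in Proposition~\ref{prop:large}. By Lemma~\ref{lem:exp-growth} and Proposition~\ref{prop:small}, these subgroups satisfy the hypotheses of Lemma~\ref{lem:products} for $\mathcal S=\mathcal Z$.
\end{proof}

\section{Groups of purely exponential growth and the lower $p$-series}\label{sec:lower}

In this section we prove Theorem~\ref{thm:criterion}(2). A subgroup that is small for $\mathcal Z$ might still contain many $p$th powers, which are visible much earlier in~$\mathcal L$. We use Proposition~\ref{prop:convex}(2) to exclude this for finitely generated subgroups.

\subsection{Comparison of the two series}
Let $G$ be a finitely generated pro-$p$ group. Recall that $\gamma_n(G)\le P_n\le Z_n$ and $[P_i,P_j]\le P_{i+j}$. For $K\le_\mathrm{c}G$ define an $N_p$-series by
\begin{equation}\label{equ:new-series}
K_1=K,\qquad K_n=(K\cap P_n)\,K_{\lceil n/p\rceil}^{\,p}\prod\nolimits_{1\le i<n}[K_i,K_{n-i}]\quad\text{for $n\ge2$.}
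\end{equation}
Then $K\cap P_n\le K_n\le K\cap Z_n$, and for $K=G$ we recover the Zassenhaus series. For $n\ge2$ we put $m=\lceil n/2\rceil$ and $\varepsilon_n=n^2\ell_m$, and we define
\[
B_n(K)=(K\cap P_m)P_n/P_n,\qquad Y_n(K)=(K\cap P_m)^p(K\cap P_n).
\]
The group $B_n(K)$ is abelian, and $Y_n(K)\le K_n$.

\begin{Lem}\label{lem:compare}
For $n\ge2$ and $K\le_\mathrm{c}G$ the following hold.
\begin{enumerate}[\rm(1)]
\item $\log_p|G:P_n|\le n\ell_n$ and $\dd(B_n(G)^p)\le\ell_{n-1}+\varepsilon_n$.
\item $\log_p|K_n:Y_n(K)|\le\varepsilon_n$ and $\big|\dd(B_n(K))-\log_p|K:K_n|\big|\le\varepsilon_n$.
\item $\log_p|K:K_n|\le\ell_n(K)+\ell_{n-1}+3\varepsilon_n$.
\item $\log_p|G:KP_n|\le n\log_p|G:KZ_n|+(n+1)\varepsilon_n$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If a closed subgroup contains all but $c$ of the elements~\eqref{equ:spanning}, then its Lie algebra has codimension at most $c$, so its index is at most~$p^c$. For $u\in\mathcal C_j$ we have $u^{p^k}\in P_{j+k}$. Thus $P_n$ misses only elements with $j<n$ and $k<n$, which proves the first bound.

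Similarly, $P_m^{\,p}P_{n-1}$ misses only elements with $k=0$ and $j<n-1$, or with $j<m$ and $k<n$. Hence $\dd(P_m/P_{n-1})\le\ell_{n-1}+\varepsilon_n$. The $p$-power map induces an epimorphism from $P_m/P_{n-1}$ onto $B_n(G)^p$, and the second bound follows.

(2) Let $\mathcal C'_j\subseteq K\cap P_j$ represent an $\F_p$-basis of $(K\cap P_j)/(K\cap P_{j+1})$. The classes of these elements in $K_j/K_{j+1}$ span a Lie subalgebra of $\bigoplus_jK_j/K_{j+1}$. By~\eqref{equ:new-series}, this subalgebra generates the whole restricted Lie algebra. By $(*)$, the part of degree at least $n$ is spanned by the classes of the $u^{p^k}$ with $u\in\mathcal C'_j$ and $jp^k\ge n$.

Such an element lies in $Y_n(K)$ unless $j<m$ and $k<n$. By (1), there are at most $n\log_p|G:P_m|\le\varepsilon_n$ exceptions. This proves the first bound. The second follows from
\[
\log_p|K:K\cap P_m|+\dd(B_n(K))=\log_p|K:K_n|+\log_p|K_n:Y_n(K)|,
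\]
since the first and the last term both lie in $[0,\varepsilon_n]$.

(3) Put $Y=Y_n(G)$, so that $B_n(G)^p=Y/P_n$ and $\log_p|Z_n:Y|\le\varepsilon_n$. The subgroup $B_n(K)\cap B_n(G)^p$ has index at most $|KY:Y|\le p^{\ell_n(K)+\varepsilon_n}$ in $B_n(K)$. By (1) it needs at most $\ell_{n-1}+\varepsilon_n$ generators. So $\dd(B_n(K))\le\ell_n(K)+\ell_{n-1}+2\varepsilon_n$, and we apply (2).

(4) The abelian group $P_m/(K\cap P_m)P_n$ has order $|KP_m:KP_n|$ and exponent at most~$p^n$. Its rank is
\[
\log_p|KP_m:KY|\le\log_p|G:KY|\le\log_p|G:KZ_n|+\varepsilon_n .
\]
Together with $\log_p|G:KP_m|\le\varepsilon_n$, this gives the claim.
\end{proof}

\subsection{Consequences of purely exponential growth}

\begin{Lem}\label{lem:pure}
Suppose that $\rho<1$ and that $|G|_t\le C/(1-t/\rho)$ for all $t<\rho$. Then:
\begin{enumerate}[\rm(1)]
\item $h_n\le(\mathrm eC)^2\rho^{-n}$ for all $n$, and $\varepsilon_n=O(n^2\rho^{-n/2})$;
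\item $\sum_na_nt^n\le-\log(\rho-t)+O(1)$ as $t\to\rho$ from below;
\item if $H\le_\mathrm{c}G$ satisfies $|G:H|_t<\infty$ for some $t\in(\rho,1]$, then $H$ has strong Hausdorff dimension~$1$ for $\mathcal Z$ and for~$\mathcal L$.
\end{enumerate}
\end{Lem}

By (1), the hypothesis holds for some $C$ precisely when $G$ has purely exponential growth.

\begin{proof}
(1) Put $c_n=h_n\rho^n$. Evaluating $|G|_t$ at $t=\rho n/(n+1)$ gives $\sum_{j\le n}c_j\le\mathrm eC(n+1)$. As $c_n\le c_jc_{n-j}$, we get
\[
(n+1)\sqrt{c_n}\le\sum\nolimits_{j=0}^n\sqrt{c_jc_{n-j}}\le\sum\nolimits_{j=0}^nc_j\le\mathrm eC(n+1).
\]
The bound for $\varepsilon_n$ follows from $a_n\le h_n$.

(2) The difference between $\log|G|_t$ and $\sum_na_nt^n$ is $O(\sum_na_n\rho^{2n})$. The last sum is finite, since $\rho^2<\rho$.

(3) Apply Proposition~\ref{prop:convex}(1) and~\eqref{equ:augmentation} to the augmentation ideals of the groups $Z_n/Z_j$, and let $j\to\infty$. Since $|Z_n|_\rho=\infty$, this gives $\dd_\rho(Z_n)\ge1$. By (2), evaluated at $t=\rho n/(n+1)$,
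\[
\log|G:Z_n|_\rho\le p\sum\nolimits_{j<n}a_j\rho^j=O(\log n).
\]
So Lemma~\ref{lem:normal-gens} yields $\ell_{n+1}\ge n^{-O(1)}\rho^{-n}$. On the other hand, $\log_p|G:HZ_n|=O(t^{-n})$. By (1) and Lemma~\ref{lem:compare}(4),
\[
\log_p|G:HP_n|=O\big(nt^{-n}+n^3\rho^{-n/2}\big).
\]
Both quantities are $o(\ell_n)$, and $\ell_n\le\log_p|G:P_n|$.
\end{proof}

\begin{Prop}\label{prop:small-L}
Suppose that $G$ has purely exponential growth. If $K\le_\mathrm{c}G$ is finitely generated and $|K|_\rho<\infty$, then $\sum_n\log_p|KP_n:P_n|\,\rho^n<\infty$.
\end{Prop}

\begin{proof}
Write $\widetilde a_n=\dim K_n/K_{n+1}$, and let $\|K\|_t$ denote the weighted index of $1$ in $K$ for the series~\eqref{equ:new-series}. We multiply the inequality in Lemma~\ref{lem:compare}(3) by $(1-t)t^{n-1}$ and sum over $n\ge2$. The series $\sum_n\ell_n(K)\rho^n$ and $\sum_n\varepsilon_n\rho^n$ converge. So, as $t\to\rho$ from below, Lemma~\ref{lem:pure}(2) gives
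\[
\sum\nolimits_n\widetilde a_nt^n\le t\sum\nolimits_na_nt^n+O(1)\le-\rho\log(\rho-t)+O(1).
\]
In particular $\sum_n\widetilde a_n\rho^{2n}<\infty$, and it follows that
\begin{equation}\label{equ:fractional-pole}
\|K\|_t=O\big((\rho-t)^{-\rho}\big).
\end{equation}

Assume that $\|K\|_\rho=\infty$. The augmentation ideal of $K/K_n$ is generated by $\dd(K)$ elements. Apply Proposition~\ref{prop:convex}(2) to it, with $s<t=\rho$ and $\tau=1$, and let $n\to\infty$. By~\eqref{equ:augmentation},
\[
1-s\le(1-\rho)\big(1-1/\|K\|_s\big)+(\rho-s)\dd(K).
\]
Thus $\|K\|_s\ge(1-\rho)/\big(\dd(K)(\rho-s)\big)$ for all $s<\rho$. As $\rho<1$, this contradicts~\eqref{equ:fractional-pole}.

Hence $\|K\|_\rho<\infty$, and $\sum_n\log_p|K:K_n|\,\rho^n$ converges. The elementary abelian group $(K\cap P_{n-1})/(K\cap P_n)$ embeds in $B_n(K)$. By Lemma~\ref{lem:compare}(2), its dimension is at most $\log_p|K:K_n|+\varepsilon_n$. Therefore $\sum_n\log_p|K\cap P_{n-1}:K\cap P_n|\,\rho^n$ converges, and the claim follows because $\rho<1$.
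\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(2)]
Choose $H_i\le_\mathrm{c}G_i$ as in Proposition~\ref{prop:large}. By Lemmas~\ref{lem:exp-growth} and~\ref{lem:pure}(3), $H_i$ has strong Hausdorff dimension~$1$ for~$\mathcal L$. Propositions~\ref{prop:small} and~\ref{prop:small-L} supply the remaining hypothesis of Lemma~\ref{lem:products}.
\end{proof}

\section{Golod--Shafarevich groups and right-angled Artin groups}\label{sec:GS}

\subsection{Golod--Shafarevich groups}
Let $G=\langle x_1,\ldots,x_d\mid\mathcal R\rangle$ be any pro-$p$ presentation, with underlying free group~$F$. Fix $n$, put $A=\F_p[G/Z_n]$, and let $W$ be the preimage of $Z_n$ in~$F$. We recall the description of $M(G,Z_n)$ by Fox calculus.

The augmentation ideal $I_F$ of $\F_p[\![F]\!]$ is a free right module on the elements $x_i-1$, and $I_F^{\,j}=\bigoplus_i(x_i-1)I_F^{\,j-1}$. So $I_F/I_FI_W=\bigoplus_ie_iA$ is a free filtered module, with generators $e_i$ of degree~$1$ and weighted dimension~$dt$. For $w\in\mathcal R$, the image $\partial w$ of $w-1$ in this module lies in filtration degree at least $\deg w$. Let $S$ be the submodule generated by all $\partial w$; since $S$ is finite, finitely many of them suffice.

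Both $I_F(w-1)$ and $\Phi(W)-1$ are contained in $I_FI_W$. Hence the quotient by $S$ is $M(G,Z_n)$. The filtrations agree, as both come from powers of the augmentation ideal. By \eqref{equ:MUV} and~\eqref{equ:beta},
\begin{equation}\label{equ:Fox}
\delta_S(t)=dt-1-\beta_n(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Apply Proposition~\ref{prop:convex} to $S$, using~\eqref{equ:Fox}. Part (1) gives $\beta_n(\tau)\ge\Delta$. So $\RG_\tau(G)\ge\Delta$, and $\rho<\tau$ by Lemma~\ref{lem:exp-growth}. Since $dt-1$ is affine in $t$, part (2) gives
\[
(\tau-s)\beta_n(t)\ge(\tau-t)\beta_n(s)+(t-s)\Delta\qquad\text{for $0<s\le t\le\tau$.}
\]
Take $s<t<\rho$ and let $n\to\infty$. By~\eqref{equ:subcritical}, the left-hand side has a negative limit and $\beta_n(s)\to-1/|G|_s$. Hence $(t-s)\Delta\le(\tau-t)/|G|_s$. Letting $t\to\rho$, we obtain
\[
|G|_s\le\frac{\tau-\rho}{\Delta(\rho-s)}=\frac{C}{1-s/\rho}.
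\]
The other assertions follow from~\eqref{equ:Fekete} and Lemma~\ref{lem:pure}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:growth} and~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one-relator}]
Let $G$ be such a group and put $d=\dd(G)$. Procyclic groups are analytic, so $d\ge2$. If $G$ is free, it is Golod--Shafarevich. Otherwise $G$ has a presentation with $d$ generators and one relator $w$, of degree at least~$2$.

If $d\ge3$, then \eqref{equ:GS} holds with $\tau=2/d$. If $d=2$ and $\deg w\ge3$, it holds with $\tau=4/5$. In the remaining case, as $p$ is odd, $w\equiv[x_1,x_2]^k$ modulo $Z_3(F)=F^p\gamma_3(F)$ for some $k$ prime to~$p$. Then $[G,G]\le G^p$, so $G$ is powerful and hence analytic~\cite[Thm.~8.1]{DDMS99}, which was excluded. Thus Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Right-angled Artin groups}
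Let $\Gamma$ be a finite simple graph. The pro-$p$ group $G_\Gamma$ is generated by the vertices, subject to the relations that adjacent vertices commute. We identify sets of vertices with induced subgraphs. By \cite[Thms.~1.1 and~1.5]{BHS20}, the power series $|G_\Gamma|_t$ is the inverse of the clique polynomial
\[
\mu_\Gamma(t)=\sum\nolimits_{\Xi\subseteq\Gamma\text{ a clique}}(-t)^{|\Xi|}.
\]
The series has non-negative coefficients. So, for $\Gamma\ne\varnothing$, its radius of convergence $\rho(G_\Gamma)$ is the least positive root of~$\mu_\Gamma$. The properties of this root that we need are known~\cite{GoSa00,Cs13}; we include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:RAAG}]
The connected components of the complementary graph give a direct decomposition of $G_\Gamma$, and isolated vertices of that graph contribute factors~$\Z_p$. Suppose that the complement of $\Gamma$ is connected and $|\Gamma|\ge2$. By Theorem~\ref{thm:criterion}, it suffices to show that $G=G_\Gamma$ then has purely exponential growth and positive weighted rank gradient.

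For $\Lambda\subseteq\Gamma$, the group $G_\Lambda$ is a retract of $G$, so its Zassenhaus series is the induced one. Thus $\rho(G_\Lambda)\ge\rho$ and $\mu_\Lambda(\rho)\ge0$. For a vertex $z\notin\Lambda$, with set of neighbours $\mathrm{lk}(z)$, we have
\begin{equation}\label{equ:recurrence}
\mu_{\Lambda\cup\{z\}}(t)=\mu_\Lambda(t)-t\,\mu_{\Lambda\cap\mathrm{lk}(z)}(t).
\end{equation}
Let $\Lambda$ be minimal with $\mu_\Lambda(\rho)=0$. If $\Lambda\ne\Gamma$, some $z\notin\Lambda$ is not adjacent to all of $\Lambda$. Then \eqref{equ:recurrence} gives $\mu_{\Lambda\cup\{z\}}(\rho)<0$, which is impossible. Hence $\rho<\rho(G_\Lambda)\le1$ for all non-empty proper subsets~$\Lambda$.

Now fix a vertex $z$, and put $\Lambda=\Gamma\smallsetminus\{z\}$, $\Theta=\mathrm{lk}(z)$ and $\Sigma=\Theta\cup\{z\}$. By~\eqref{equ:recurrence},
\[
\mu_\Gamma(t)=\mu_\Lambda(t)\big(1-t\,|G_\Lambda:G_\Theta|_t\big)\qquad\text{for $t<\rho(G_\Lambda)$.}
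\]
The weighted index is non-decreasing in $t$ and equals $1/\rho$ at $t=\rho$. Therefore $\mu_\Gamma(t)\ge\mu_\Lambda(\rho)(1-t/\rho)$ for $t<\rho$. By Lemma~\ref{lem:pure}(1), $G$ has purely exponential growth. Moreover, $\mu_\Gamma(\tau)<0$ for $\rho<\tau<\rho(G_\Lambda)$. We fix such a~$\tau$.

For $\Xi\subseteq\Gamma$, let $S_\Xi$ be the submodule of the module $S$ in~\eqref{equ:Fox} that is generated by the relators of~$G_\Xi$. Then $S_\Sigma/S_\Theta$ maps onto $S/S_\Lambda$, and \eqref{equ:surjection} gives
\[
\delta_S(\tau)\le\delta_{S_\Lambda}(\tau)+\delta_{S_\Sigma}(\tau)-\delta_{S_\Theta}(\tau).
\]
Choose a basis of $G/Z_n$ that starts with a basis of $G_\Xi/Z_n(G_\Xi)$. This yields a filtered direct decomposition $A=\bigoplus_\gamma\F_p[G_\Xi/Z_n(G_\Xi)]X^\gamma$, where $X^\gamma$ runs through the monomials in the other basis elements. Consequently, $S_\Xi$ has the same weighted dimension as the corresponding module for the group~$G_\Xi$. By \eqref{equ:Fox} and~\eqref{equ:subcritical}, applied to $G_\Xi$,
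\[
\lim_{n\to\infty}\delta_{S_\Xi}(\tau)=|\Xi|\,\tau-1+\mu_\Xi(\tau)\qquad\text{for $\Xi\in\{\Lambda,\Sigma,\Theta\}$.}
\]
Since $|\Lambda|+|\Sigma|-|\Theta|=|\Gamma|$ and $\mu_\Sigma(\tau)=(1-\tau)\mu_\Theta(\tau)$, we conclude from \eqref{equ:Fox} that
\[
\RG_\tau(G)\ge\mu_\Theta(\tau)-\mu_\Lambda(\tau)-\mu_\Sigma(\tau)=-\mu_\Gamma(\tau)>0.\qedhere
\]
\end{proof}

\section{Dimensions of finitely generated and normal subgroups}\label{sec:spectra}

\begin{proof}[Proof of Theorem~\ref{thm:zero-one}]
Suppose that $|G:K|_\tau<\infty$. Then $\hdim_G^{\mathcal Z}(K)=1$ by Lemma~\ref{lem:exp-growth}. If the growth is purely exponential, then $\hdim_G^{\mathcal L}(K)=1$ by Lemma~\ref{lem:pure}(3).

Suppose that $|G:K|_\tau=\infty$. By~\eqref{equ:Fekete}, the series $\sum_n\ell_n\rho^n$ diverges. Hence Proposition~\ref{prop:small} gives $\hdim_G^{\mathcal Z}(K)=0$. If the growth is purely exponential, Proposition~\ref{prop:small-L} likewise gives $\hdim_G^{\mathcal L}(K)=0$.

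Finally, let $G$ have purely exponential growth and let $N\trianglelefteq_\mathrm{c}G$. The series induced on $G/N$ is its Zassenhaus series. If $\rho(G/N)>\rho$, then $\hdim_G^{\mathcal Z}(N)=1$ by Lemma~\ref{lem:pure}(3). Otherwise $\rho(G/N)=\rho$, and \eqref{equ:Fekete} gives $|G:N|_t\ge(1-t/\rho)^{-1}$ for $t<\rho$. So $|N|_t=|G|_t/|G:N|_t$ stays bounded as $t\to\rho$. Thus $|N|_\rho<\infty$ and $\hdim_G^{\mathcal Z}(N)=0$.
\end{proof}

We close with two problems that we have not been able to settle. A positive answer to the first would remove the extra hypothesis from Theorem~\ref{thm:criterion}(2).

\begin{Qu}
Does positive weighted rank gradient imply purely exponential growth?
\end{Qu}

Our proofs need a gap between $\rho(G)$ and $\tau$. For this reason they do not treat, for instance, arbitrary pro-$p$ groups with $d\ge4$ generators and exactly $d^2/4$ relations.

\begin{Qu}
Does every finitely generated pro-$p$ group $G$ with $\rho(G)<1$ satisfy $\hspec^{\mathcal Z}(G)=[0,1]$?
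\end{Qu}

\end{document}
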